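\documentclass{article}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Maximal Configurations of Hinge Structures,\\ Two Hinges at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Borcea and Streinu characterized the maximum reach of a body-and-hinge chain in $R^d$ by the order in which the hinges meet the head-to-tail segment. We give a direct proof, based on the fact that two circles through a point of a 2-sphere meet again or are tangent. It covers all chains in dimensions two and three and all panel-and-hinge chains, degenerate ones included. For general chains in dimension $d\geq 4$, we show that the necessity of the criterion is false. Its sufficiency, and the generic uniqueness of the maximum, are proved in every dimension.
\end{abstract}

\section*{Introduction}

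\noindent
This note concerns the Global Maximum Theorem of Borcea and Streinu \cite{BS2}. The setting is that of \cite{BS1,BS2}, but no result of those papers is assumed.

\medskip \noindent
A {\em body-and-hinge chain} in $R^d$, $d\geq 2$, consists of rigid bodies $B_0,\dots,B_n$, where $B_i$ turns freely relative to $B_{i-1}$ about a {\em hinge} $A_i$, an affine subspace of codimension two. The {\em head}, a point of $B_0$, is placed at the origin. The {\em tail} $e$ is a point of $B_n$, and $\|e\|$ is the {\em reach}. For $d=3$ this is a robot arm with revolute joints. In a {\em panel-and-hinge chain}, any two consecutive hinges lie in a hyperplane.

\medskip \noindent
Call a configuration {\em maximal} if its reach is a global maximum. It is classical in robotics that the head-to-tail line then meets every hinge projectively \cite{KW,SD}. Borcea and Streinu discovered that the order of the intersections matters. Call a configuration {\em ordered} if the segment $[0,e]$ meets the hinges in their natural order, ties being allowed:
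$$ t_ie\in A_i \quad \mbox{for some}\quad 0\leq t_1\leq \dots \leq t_n\leq 1. $$
Their theorem asserts, for every $d$, that maximal and ordered configurations are the same, and that a generic chain has just one.

\medskip \noindent
{\em In that generality the statement is false}, so it cannot be proved as printed. We prove each of its assertions in every dimension where it is true. Say that two hinges {\em have a common normal} if some non-zero vector is orthogonal to both.

\medskip \noindent
{\bf Global Maximum Theorem (corrected):}
{\em
\begin{itemize}
\item[(a)] Every ordered configuration is maximal.
\item[(b)] Every maximal configuration is ordered, provided that consecutive hinges have a common normal. This holds for all chains when $d\leq 3$, and for all panel-and-hinge chains in any dimension.
\item[(c)] In every dimension, a generic chain has a unique maximal configuration.
\item[(d)] For all $d\geq 4$ and $n\geq 2$, there is a non-empty open set of chains with no ordered configuration.
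\end{itemize}
}

\noindent
Part (a) is the ``red segment'' argument of \cite{BS2}. The substance lies in (b). The argument in \cite{BS2}, the only earlier one we have seen, passes through a second optimization problem. It takes a shortest polygonal path from head to tail through the hinges, and straightens it vertex by vertex. The straightening needs consecutive vertices to be distinct. They can coincide already in $R^3$, when hinges intersect, and (d) shows that this case is a real obstacle.

\medskip \noindent
Our proof has no auxiliary problem and no path to straighten. We show that two hinges met in the wrong order can be turned so that the reach grows, and this takes one expansion of a square. Coincident intersection points need no attention, since a tie is not a wrong order. Improving moves at one or two hinges were used earlier by Benbernou and O'Rourke, in the form of reflections of planar fixed-angle chains \cite[Lemmas 9 and 10]{BO}.

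\medskip \noindent
Section 1 describes the moves, and Section 2 proves the theorem. The last section draws three consequences, including a form of the criterion valid for all chains in all dimensions.

\section{Increasing the reach of a chain}

\noindent
We write $N_i$ for the two-dimensional space of vectors orthogonal to $A_i$. A common normal of $A_i$ and $A_j$ is a non-zero vector of $N_i\cap N_j$, and one always exists if $d\leq 3$. Consecutive hinges are carried by the same body, so for them its existence does not depend on the configuration.

\subsection{Turning one hinge}

\noindent
The first lemma is a form of the classical incidence condition.

\begin{lemma}\label{one}
If $A_i$ misses the segment $[0,e]$, a rotation about $A_i$ increases the reach.
\end{lemma}

\noindent
{\em Proof:}\ Project orthogonally onto $N_i$. The tail goes to a point $\bar e$, and the hinge to a point $c\notin[0,\bar e]$. Rotation preserves the orthogonal component $e-\bar e$ and carries $\bar e$ around a circle centered at $c$. On this circle the norm attains the value $\|c\|+\|\bar e-c\|>\|\bar e\|$.

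\subsection{Turning two hinges}

\begin{lemma}\label{two}
Let $i<j$. Suppose that $A_i$ meets $[0,e]$ only at $p$, that $A_j$ meets it only at $q$, and that $\|q\|<\|p\|$. If the two hinges have a common normal, rotations about them increase the reach.
\end{lemma}

\noindent
{\em Proof:}\ Put $u=e/\|e\|$. The path $0,p,q,e$ runs forward, back and forward again:
$$ p=\alpha u,\qquad q-p=-\delta u,\qquad e-q=\beta u,\qquad \alpha,\beta,\delta>0. $$
Hold still the bodies between the two hinges. Turn the part containing the head about $A_i$, and the part containing the tail about $A_j$. Since $p$ and $q$ do not move, the head-to-tail vector becomes $\alpha v-\delta u+\beta w$. Here $v$ and $w$ range independently over the circles cut on the unit sphere by the planes $u+N_i$ and $u+N_j$. Both circles have positive radius, as $u$ is parallel to neither hinge. Using $2\langle x,y\rangle=2-\|x-y\|^2$ for unit vectors, we find that the squared reach changes by
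\begin{equation}\label{gain}
\alpha\delta\,\|v-u\|^2+\beta\delta\,\|w-u\|^2-\alpha\beta\,\|v-w\|^2 .
\end{equation}

\noindent
Let $\nu$ be a common unit normal. The line $u+R\nu$ lies in both planes. If it meets the sphere in a second point, take that point as both $v$ and $w$, and (\ref{gain}) is positive. Otherwise the line is tangent to both circles, so we can take both $v$ and $w$ of the form $u+\epsilon\nu+O(\epsilon^2)$. Then (\ref{gain}) equals $(\alpha+\beta)\delta\epsilon^2+O(\epsilon^3)$, which is positive for small $\epsilon>0$.

\section{The global maximum as a two-hinge problem}

\subsection{The natural order}

\noindent
{\em Proof of (a):}\ From a given configuration, any other is obtained by choosing rotations $g_i$ about the $A_i$ and moving $B_i$ by $g_1\cdots g_i$. Let $Q_i$ be the linear part of this motion, with $Q_0=I$. Choose any points $a_i\in A_i$, and put $a_0=0$, $a_{n+1}=e$. Both $a_i$ and $a_{i+1}$ move with $B_i$, so the new tail $e'$ satisfies
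\begin{equation}\label{path}
e'=\sum_{i=0}^n Q_i(a_{i+1}-a_i),\qquad \|e'\|\leq\sum_{i=0}^n\|a_{i+1}-a_i\| .
\end{equation}
If the given configuration is ordered, the choice $a_i=t_ie$ gives $\|e'\|\leq\|e\|$.

\medskip \noindent
{\em Proof of (b):}\ In a maximal configuration, every hinge meets $[0,e]$ by Lemma \ref{one}. Set aside the hinges containing the whole segment, since their $t_i$ can be chosen at will. Each remaining hinge meets the segment in one point. By Lemma \ref{two}, two successive remaining hinges $A_i,A_j$ are met in the right order if they have a common normal. For $d\leq 3$ they always do, and the proof is complete.

\medskip \noindent
For $d\geq 4$, start with a common normal $\nu$ of $A_i$ and $A_{i+1}$. For $k=i+1,\dots,j-1$ in turn, we have $\nu\in N_k$, so we can rotate $B_k,\dots,B_n$ about $A_k$ until a common normal of $A_k$ and $A_{k+1}$ points along $\nu$. These rotations fix the segment pointwise, so they change neither the reach nor the intersection points. Now $\nu$ is normal to $A_i$ and $A_j$, and Lemma \ref{two} applies.

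\subsection{Uniqueness}

\noindent
Chains are specified by tuples $(e,A_1,\dots,A_n)$, which form a semialgebraic manifold $P$. A property is {\em generic} if it holds on an open dense subset of $P$. We shall use the following observation:

\medskip \noindent
$(*)$\ {\em If $u$ is parallel to no hinge and $Q_iu=u$ for all $i$, then every $g_i$ is the identity.}

\medskip \noindent
Indeed, the linear part $Q_{i-1}^{-1}Q_i$ of $g_i$ fixes $u$, and hence fixes its non-zero component in the plane $N_i$.

\medskip \noindent
{\em Proof of (c) for $d\leq 3$:}\ Generically $0\notin A_1$, $e\notin A_n$, and consecutive hinges are disjoint. A maximal configuration is ordered, so the points $a_i=t_ie$ satisfy $a_{i+1}-a_i=\ell_iu$, with $u$ a unit vector and all $\ell_i>0$. As $a_{i-1}\notin A_i$, the vector $u$ is parallel to no hinge. Equality in (\ref{path}) forces $Q_iu=Q_0u=u$ for all $i$, and $(*)$ gives uniqueness.

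\medskip \noindent
This completes the original theorem in dimensions two and three. In higher dimensions, uniqueness has to be proved without (b). We adapt the familiar device of moving away from a farthest point to make it unique. We also use these standard facts \cite{BCR}: sets defined by polynomial inequalities and quantifiers are semialgebraic; a semialgebraic family of sets of dimension at most $n$, indexed by $Z$, has a union of dimension at most $\dim Z+n$; and a dense semialgebraic subset of $P$ contains an open dense one.

\medskip \noindent
{\em Proof of (c) for $d\geq 4$:}\ Uniqueness is a semialgebraic condition, so it suffices to prove it on a dense set. Let $Z\subset P$ consist of the tuples with $e\neq 0$ in which all hinges meet the line $Re$ and at least one contains it. For a hinge, meeting a given line has codimension one, and containing it has codimension four. Thus $Z$ has codimension $n+3$. Reconfiguration has only $n$ parameters, so the chains with $e\neq 0$ and no configuration in $Z$ are dense.

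\medskip \noindent
Put such a chain in a maximal configuration, and let $u=e/\|e\|$. By Lemma \ref{one} and the definition of $Z$, no hinge is parallel to $u$. For $\epsilon>0$, translate each $A_i$ by $i\epsilon u$, and $e$ by $(n+1)\epsilon u$. In (\ref{path}) this adds $\epsilon\sum_{i=0}^n Q_iu$ to $e'$. The new chain therefore has reach at most $\|e\|+(n+1)\epsilon$, with equality in the present configuration. Equality forces $Q_iu=u$ for all $i$, so its maximum is unique by $(*)$. As $\epsilon\to 0$, the new chain, turned back through the same hinge angles, tends to the one we started with.

\subsection{Dimension four and higher}

\noindent
{\em Proof of (d):}\ In $R^4=C^2$, with complex coordinates $(z_1,z_2)$, take
$$ A_1=\{z_2=2\},\qquad A_2=\{z_1=1\},\qquad e=(3,3). $$
Rotations about $A_1$ affect only $z_2$, and rotations about $A_2$ affect only $z_1$. Both hinges stay in place as sets, and the possible tails are
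$$ (1+2\mu,\ 2+\lambda),\qquad |\lambda|=|\mu|=1. $$
The maximum reach is $\sqrt{18}$, attained only with the tail at $(3,3)$. The segment from the origin to $(3,3)$ meets $A_1$ only at $(2,2)$, and $A_2$ only at $(1,1)$. The maximum is therefore not ordered, and by (a) no configuration is.

\medskip \noindent
For $d>4$, multiply the hinges by $R^{d-4}$. For $n>2$, put $A_3=\dots=A_n=A_2$. The same reasoning applies. Finally, the chains which admit an ordered configuration form a closed subset of $P$, because the hinge angles and the $t_i$ range over compact sets. Hence no chain near these examples admits one.

\medskip \noindent
{\bf Remarks:}\ (i)\ The example also contradicts the assertion of \cite[Section 2]{BS2} that the maximum reach always equals the length of a shortest path through the hinges. Let $f$ be the length of the path $0,\ (x,2),\ (1,y),\ e$. Take the real inner products of its three edges with $(1,2)$, $(1,1)$ and $(2,1)$ respectively. This gives
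$$ \sqrt5\, f\ \geq\ \mathrm{Re}\,[(x+4)+(y-x-1)+(7-y)]=10. $$
Thus $\min f=\sqrt{20}>\sqrt{18}$. The minimum is attained with both vertices at $(1,2)$, which is the situation where straightening breaks down.

\medskip \noindent
(ii)\ For two hinges the hypothesis in (b) is sharp: {\em any} pair $A_1,A_2$ without a common normal gives a counterexample for suitable marked points. Since $N_1\cap N_2=0$, there is $c>0$ with $\|x-y\|^2\geq c(\|x\|^2+\|y\|^2)$ for $x\in N_1$, $y\in N_2$. Choose $p\in A_1\setminus A_2$ and $q\in A_2\setminus A_1$, and write $p-q=\delta u$ with $\delta>0$, $\|u\|=1$. Place the head at $p-\alpha u$ and the tail at $q+\alpha u$, where $\alpha>\max(\delta,\delta/c)$. Then (\ref{gain}), with $\beta=\alpha$, is never positive. The configuration is maximal and not ordered.

\section{Three variations}

\noindent
First, the shortest path formula of \cite{BS2} becomes a corollary wherever (b) applies. By (\ref{path}), every path from head to tail through $A_1,\dots,A_n$ is at least as long as the maximum reach. By (b), the segment of a maximal configuration, carried along with the bodies, is such a path. Hence the maximum reach is the least length of these paths.

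\medskip \noindent
Second, for $d\leq 3$ the proof of (b) used only the two lemmas. It shows that {\em a configuration which is not a global maximum can be improved by turning at most two joints}, whatever the length of the chain.

\medskip \noindent
Third, one extra dimension restores the criterion for every chain. Regard a chain in $R^d$ as lying in $R^{d+1}$, with the same hinges, and allow $g_i$ to be any rigid motion of $R^{d+1}$ fixing $A_i$ pointwise.

\begin{proposition}
For every $d\geq 2$, a configuration of a chain in $R^d$ is ordered if and only if its reach cannot be increased by these motions in $R^{d+1}$.
\end{proposition}

\noindent
{\em Proof:}\ The proof of (a) and Lemma \ref{one} are unchanged. Let $\nu$ be the new coordinate vector, which is normal to every hinge. In the proof of Lemma \ref{two}, replace $N_i$ by the plane spanned by $\nu$ and the component of $u$ in $N_i$, and similarly for $N_j$. Rotations in these planes, centered at $p$ and $q$, fix the respective hinges pointwise. So Lemma \ref{two} now holds for every pair of hinges, and the first paragraph of the proof of (b) applies.

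\end{document}
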